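\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\title[Cotorsion pairs not generated by a set]
{On deep modules and complete cotorsion pairs which are not generated by a set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Prob}{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Constr}[Thm]{Construction}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Mod}{\mathrm{Mod}\textrm{-}}
\newcommand{\Der}[1]{\mathbf{D}({#1})}
\newcommand{\la}{\longrightarrow}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
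\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ES}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\rest}{\mathord{\restriction}}

\begin{document}

\begin{abstract}
We prove in ZFC that there is a complete cotorsion pair of $\mathbb{C}[x,y]$-modules which is neither generated nor cogenerated by a set. Its left class is not deconstructible, and not even a Kaplansky class. Thus no large cardinal axiom can extend to rings of global dimension two Cox's consistency result for hereditary rings. Over a polynomial ring in countably many variables we find such a pair which is moreover hereditary. It yields an abelian model structure for the derived category which is not cofibrantly generated.
\end{abstract}

\maketitle

% ==============================================================================
\section*{Introduction}

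The purpose of this paper is to construct, over familiar rings and with no axioms beyond ZFC, cotorsion pairs which are not controlled by any set of modules. This gives a positive solution to the following problem.

\begin{Prob}
Can one prove in ZFC that some cotorsion pair of modules is not generated by a set?
\end{Prob}

Cotorsion pairs were introduced by Salce~\cite{Sal}, who asked whether they are always complete, that is, whether they always provide approximations. Eklof and Trlifaj~\cite{ET} showed that this is so for pairs $(\A,\B)$ which are \emph{generated by a set}, meaning that $\B$ is defined by the vanishing of $\Ext^1_R(S,-)$ for a set of modules $S$. Their theorem is behind a proof of the Flat Cover Conjecture~\cite{BEE} and behind the usual constructions of abelian model structures~\cite{Hov}. A pair is generated by a set exactly when $\A$ is deconstructible, and then $\A$ is a Kaplansky class. We refer to~\cite{GT} for the theory and to~\cite{BSa,Cox2} for recent work on these properties.

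\smallskip

The earlier results on the problem that we know of are consistency results. Eklof and Shelah~\cite{ES} proved it consistent that the cotorsion pair of abelian groups cogenerated by $\Z$ is not complete, hence not generated by a set; see also~\cite{EST}. In the other direction, Cox~\cite{Cox} proved it consistent, relative to Vop\v{e}nka's principle, that every cotorsion pair over a hereditary ring is generated by a set. Non-deconstructible classes do exist in ZFC, the standard one being the flat Mittag-Leffler modules~\cite{HT}. But that class is Kaplansky, and over a countable ring it generates the flat cotorsion pair~\cite{BS2}, which is generated by a set.

We show that the situation changes already in global dimension two. Let
\[
R = k[x,y] \ \text{ with } k \text{ uncountable,} \quad \text{or} \quad
R = k[x_0,x_1,x_2,\dots] \ \text{ with } |k| \ge \beth_\omega,
\]
where $k$ is a field. Then there is a \emph{complete} cotorsion pair $(\A,\B)$ in $\Mod R$ which is neither generated nor cogenerated by a set. The class $\A$ consists of flat modules and is not Kaplansky, and there is no $\lambda$ for which $\B$ is closed under $\lambda$-directed unions. Over the second ring the pair is hereditary. These are Theorems~\ref{thm:plane} and~\ref{thm:hereditary}.

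\smallskip

The method comes from the solution of Rosick\'y's problem by Bazzoni and \v{S}\v{t}ov\'\i\v{c}ek~\cite{BS}. They obtained, for every uncountable regular $\lambda$, a $\lambda$-pure sequence whose non-splitting is unaffected by large cardinals. They used two facts. First, Walker's module $P_\beta$~\cite{W} has a non-zero element which is killed by every map to a small reduced module. Second, finite supports stabilize along chains of uncountable cofinality, so that direct sums of small reduced modules are complete in the $p^\lambda$-adic topology.

A cotorsion pair requires more, since our large modules must also have no extensions by the small ones. By Cox's result this cannot be arranged over a principal ideal domain. We therefore take one large module for each variable and tensor them together, much as one lengthens a regular sequence. This works provided that the variables are given topologies of \emph{different} cofinalities, and here the second fact enters. Walker's recursion is needed again to prove that the hereditary pair is complete.

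Some other ingredients have a history. The pigeonhole argument in Section~\ref{sec:separated} is the easy form of Shelah's Black Box. Proper classes of groups with no maps from large to small members appear in~\cite{GS}, and products of trees of rapidly growing size in~\cite{Sh}. Proposition~\ref{prop:tensor} generalizes the algebraic Hartogs theorem on separately polynomial functions~\cite{Pal}. Infinite tensor products were used to produce unusual orthogonality relations by Neeman~\cite{Nee}.

\smallskip

The paper is arranged as follows. Section~\ref{sec:separated} constructs torsion-free substitutes for Walker's modules in one variable. Section~\ref{sec:deep} introduces deep modules and proves their closure properties. Section~\ref{sec:pairs} turns these into cotorsion pairs and solves the problem over $k[x,y]$. The hereditary example is in Section~\ref{sec:walker}. Section~\ref{sec:conseq} gives further rings and an application to model categories.

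% ==============================================================================
\section{Separated modules and the modules $P(\mu)$}
\label{sec:separated}

In this section $K$ is a field whose cardinality $\lambda$ is infinite and regular, and $\Lambda = K[x]$. We call a subset $E \subseteq K$ \emph{large} if $|E| = \lambda$. For any $E \subseteq K$ put
\[ G(E) = \Lambda + \sum_{a \in E} \Lambda\,(x-a)^{-1} \subseteq K(x). \]
By partial fractions, $G(E)/G(E') \cong \bigoplus_{a \in E \setminus E'} \Lambda/(x-a)$ for $E' \subseteq E$. It follows that $G(E)$ is presented by generators $1$ and $e_a$ and relations $(x-a)e_a = 1$, for $a \in E$. This gives a free resolution
\begin{equation} \label{eq:resolution}
0 \la \Lambda^{(E)} \la \Lambda \oplus \Lambda^{(E)} \la G(E) \la 0,
\end{equation}
which is compatible with inclusions $E' \subseteq E$. In particular, an element $h$ of a module $H$ is the image of $1$ under a map $G(E) \to H$ if and only if $h \in (x-a)H$ for all $a \in E$.

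\begin{Def}
A $\Lambda$-module $H$ is \emph{separated} if $\bigcap_{a \in E}(x-a)H = 0$ for every large $E \subseteq K$.
\end{Def}

Submodules and direct sums of separated modules are clearly separated.

\begin{Lem} \label{lem:separated}
Separated modules are torsion-free. A module $H$ is separated if and only if $\Hom_\Lambda(G(E),H) = 0$ for all large $E$.
\end{Lem}

\begin{proof}
If $qh = 0$ with $0 \ne q \in \Lambda$, then $h \in (x-a)H$ whenever $q(a) \neq 0$. This proves the first claim. The second follows from the description of the images of $1$, since a map from $G(E)$ to a torsion-free module is determined by the image of $1$.
\end{proof}

We now build separated modules which have no maps to small separated modules. Fix an enumeration $K = \{a_\alpha \mid \alpha<\lambda\}$ without repetitions and a partition of $K$ into two large sets $E^0$ and $E^1$. Define $\varepsilon_\alpha \in \{0,1\}$ by $a_\alpha \in E^{\varepsilon_\alpha}$.

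\begin{Constr}[Modules $P(\mu)$] \label{constr:P}
Let $\mu \ge \lambda$ be a cardinal and $\Theta = \{(i,j) \mid i<j<\mu^+\}$. The set $N$ of \emph{nodes} is the smallest set which contains a symbol $*$ and contains the triple $(\rho,t,i)$ whenever $\rho \in N$, $t$ is a sequence in $\Theta$ of length less than $\lambda$, and $i<\mu^+$. A \emph{branch} is a pair $\eta = (\rho,t)$ with $\rho \in N$ and $t\colon \lambda \to \Theta$.

Let $V$ be the $K(x)$-vector space with a basis consisting of the nodes and of one symbol $s_\eta$ for each branch. For $\eta = (\rho,t)$ and $\alpha<\lambda$, write $t(\alpha) = (i,j)$ and put
\[ d_{\eta,\alpha} = (\rho,t\rest\alpha,i) - (\rho,t\rest\alpha,j) + \varepsilon_\alpha \rho \in V. \]
Then $P(\mu)$ is the $\Lambda$-submodule of $V$ generated by the nodes, the $s_\eta$, and the elements $(x-a_\alpha)^{-1}(s_\eta - d_{\eta,\alpha})$.
\end{Constr}

Counting nodes and branches gives $|P(\mu)| \le 2^\mu$.

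\begin{Lem} \label{lem:P_structure}
The module $P = P(\mu)$ is separated. There is an exact sequence
\[ 0 \la \Lambda^{(N)} \la P \la \bigoplus_\eta G(K) \la 0 \]
in which the first map is the inclusion of the nodes.
\end{Lem}

\begin{proof}
Let $V_0 \subseteq V$ be the span of the nodes. Let $\phi_\alpha\colon V \to V_0$ be the linear retraction with $\phi_\alpha(s_\eta) = d_{\eta,\alpha}$. Checking on generators, we see that for $z \in P$ no coordinate of $\phi_\alpha(z)$ has a pole at $a_\alpha$. So the coordinates of an element of $P \cap V_0$ have no poles in $K$. Their denominators are products of linear factors, hence $P \cap V_0 = \Lambda^{(N)}$. The image of $P$ in $V/V_0$ is $\bigoplus_\eta G(K)s_\eta$. This gives the exact sequence.

Let $0 \ne z \in P$. We claim that there is $0 \neq u \in K(x)$ which is a coordinate of $\phi_\alpha(z)$ for all sufficiently large $\alpha$. This is clear if $z \in V_0$. Otherwise let $u \ne 0$ be the coefficient in $z$ of some $s_\eta$, with $\eta = (\rho,t)$. Only finitely many nodes and branches occur in $z$. For $\alpha$ large, the pairs $(\rho',t'\rest\alpha)$ obtained from these branches $(\rho',t')$ are distinct. Also, none of these nodes and none of the $\rho'$ is a triple whose middle entry has length $\alpha$. If $t(\alpha) = (i,j)$, the node $(\rho,t\rest\alpha,i)$ then has coefficient $u$ in $\phi_\alpha(z)$, as claimed.

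If $z \in (x-a_\alpha)P$, all coordinates of $\phi_\alpha(z)$ vanish at $a_\alpha$. Since $u$ has finitely many zeros, this happens for fewer than $\lambda$ ordinals $\alpha$.
\end{proof}

The next lemma replaces the observation that the socle generator of $P_\beta$ can only be mapped to elements of height at least $\beta$.

\begin{Lem} \label{lem:P_maps}
Let $f\colon P(\mu) \to H$ be a homomorphism with $|H| \le \mu$.
\begin{enumerate}
\item For each node $\rho$ we have $f(\rho) = h_0+h_1$, where $h_l \in (x-a)H$ for all $a \in E^l$.
\item If $H$ is separated, then $f = 0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Define $t\colon \lambda \to \Theta$ recursively. Given $t\rest\alpha$, there are $i<j<\mu^+$ with $f(\rho,t\rest\alpha,i) = f(\rho,t\rest\alpha,j)$, and we put $t(\alpha) = (i,j)$. For $\eta = (\rho,t)$ we get $f(s_\eta) - \varepsilon_\alpha f(\rho) \in (x-a_\alpha)H$ for all $\alpha$. Take $h_0 = f(s_\eta)$ and $h_1 = f(\rho) - f(s_\eta)$.

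(2) By (1), $f$ kills all nodes. Hence it factors through $\bigoplus_\eta G(K)$, and Lemma~\ref{lem:separated} applies.
\end{proof}

We will use these facts in the derived category. Put $G = G(E^0) \oplus G(E^1)$, and consider the embeddings $\Lambda \to G$, $1 \mapsto (1,1)$, and $\Lambda \to P(\mu)$, $1 \mapsto *$. Both have torsion-free cokernel, the first since $G(E^0) \cap G(E^1) = \Lambda$ and the second by Lemma~\ref{lem:P_structure}.

\begin{Prop} \label{prop:replace}
Let $Y$ be a complex of $\Lambda$-modules with $|H^0Y| \le \mu$.
\begin{enumerate}
\item If $\Hom_{\Der{\Lambda}}(G(E),Y) = 0$ for all large $E$, then $\Hom_{\Der{\Lambda}}(P(\mu),Y) = 0$.
\item A morphism $\Lambda \to Y$ in $\Der{\Lambda}$ which factors through $\Lambda \to P(\mu)$ also factors through $\Lambda \to G$.
\end{enumerate}
\end{Prop}

\begin{proof}
As $\Lambda$ is hereditary, for each module $X$ there is an exact sequence
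\[ 0 \to \Ext^1_\Lambda(X,H^{-1}Y) \to \Hom_{\Der{\Lambda}}(X,Y) \to \Hom_\Lambda(X,H^0Y) \to 0. \]
In (1), the hypothesis implies that $H^0Y$ is separated and that $\Ext^1_\Lambda(G(K),H^{-1}Y) = 0$. For $X = P(\mu)$ the outer terms therefore vanish, by Lemmas~\ref{lem:P_structure} and~\ref{lem:P_maps}.

In (2), the morphism is an element $y \in H^0Y$ of the form $f(*)$ for some $f\colon P(\mu) \to H^0Y$. Lemma~\ref{lem:P_maps}(1) gives a map $G \to H^0Y$ with $(1,1) \mapsto y$. It lifts to a morphism $G \to Y$.
\end{proof}

% ==============================================================================
\section{An application of uncountable cofinality: deep modules}
\label{sec:deep}

Now we pass to several variables. Our goal is a class of modules which contains the tensor products of separated modules, is closed under transfinite extensions, and on which low $\Ext$-groups from tensor products of the $G(E)$ vanish.

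Put $\lambda_0 = \aleph_0$, $\lambda_1 = \aleph_1$ and $\lambda_{i+1} = (2^{\lambda_i})^+$ for $i \ge 1$. These are regular cardinals below $\beth_\omega$. Let $I$ be either $\{0,1\}$ or $\omega$, and let $k$ be a field with $|k| \ge \lambda_i$ for all $i \in I$. Fix subfields $k_0 \subseteq k_1 \subseteq \cdots$ of $k$ with $|k_i| = \lambda_i$, and put
\[ R = k[x_i \mid i \in I], \qquad \Lambda_i = k_i[x_i]. \]
We apply Section~\ref{sec:separated} to each $\Lambda_i$ and write $G_i(E)$, $G_i$ and $P_i(\mu)$ for the resulting modules. The ring $R$ is free over $\Lambda_i$, and for a $\Lambda_i$-module $X$ we write $\wt X = X \otimes_{\Lambda_i} R$. Unadorned tensor products are over $R$.

Given $\Lambda_i$-modules $X_i$ for all $i \in I$, we have
\begin{equation} \label{eq:tensor}
\bigotimes_{i \in I} \wt X_i \;\cong\; {\bigotimes_{i \in I}}{}_{k}\, (X_i \otimes_{k_i} k),
\end{equation}
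where the product on the right is over $k$. If $I$ is infinite, each $X_i$ is supposed to have a chosen non-zero element, and an infinite tensor product is the direct limit of the finite ones along the maps given by these elements.

\begin{Def}
Let $J \subseteq I$ have $n$ elements. A \emph{test module of width $n$} is a module $T = \bigotimes_{i \in J} \wt T_i$, where each $T_i$ is either $G_i(E_i)$ for a large set $E_i \subseteq k_i$, or $\Lambda_i/(x_i-a)$ for some $a \in k_i$. We call the factors $G_i(E_i)$ \emph{fractional}.

An $R$-module $B$ is \emph{deep} if $\Ext^j_R(T,B) = 0$ whenever $T$ is a test module of width greater than $j$.
\end{Def}

A deep module is separated over each $\Lambda_i$. Deep modules are closed under direct summands, extensions and kernels of epimorphisms, by the long exact sequence.

Let $L_i$ be the two-term free resolution of $T_i$, given either by~\eqref{eq:resolution} or by multiplication by $x_i-a$. Then $\bigotimes_{i \in J} \wt L_i$ is a free resolution of $T$, since it is a tensor product of resolutions over the field $k$. So $\Ext^*_R(T,B)$ is the cohomology of the complex $C(T,B)$ obtained from $B$ by applying all the functors $\Hom_{\Lambda_i}(L_i,-)$, $i \in J$, and totalizing. This complex lies in degrees $0,\dots,n$. If $m = \max J$, its terms are products of at most $\lambda_m$ copies of $B$, and it makes sense for any module $B$ over $k_m[x_i \mid i \in J]$.

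The following proof rests on the same principle as~\cite[Propositions~2.1 and~2.2]{BS}: few elements cannot exhaust a topology of large cofinality.

\begin{Prop} \label{prop:tensor}
If $X_i$ is a separated $\Lambda_i$-module for each $i \in I$, then $\bigotimes_{i \in I} \wt X_i$ is deep. In particular, $R$ is deep.
\end{Prop}

\begin{proof}
Let $T = \bigotimes_{i \in J} \wt T_i$ be a test module of width $n \ge 1$ and let $m = \max J$. Let $X_J$ be the tensor product over $k_m$ of the $X_i \otimes_{k_i} k_m$ with $i \in J$. By~\eqref{eq:tensor} it suffices to prove that
\[ H^jC(T, X_J \otimes_{k_m} V) = 0 \]
for all $j \ne n$ and all $k_m$-vector spaces $V$. We use induction on $n$. The $\Lambda_m$-module $Z = X_m \otimes_{k_m} V$ is separated. If $n=1$, we are done by Lemma~\ref{lem:separated}.

Let $n>1$. Put $J' = J \setminus \{m\}$ and $l = \max J'$, and let $T'$ be obtained from $T$ by omitting the $m$-th factor. Consider the additive functor
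\[ \Phi(W) = H^{n-1}C(T', X_{J'} \otimes_{k_l} W) \]
on $k_l$-vector spaces. By induction, the complex on the right has no other cohomology. Since $X_J \otimes_{k_m} V = X_{J'} \otimes_{k_l} Z$, we obtain
\[ H^jC(T, X_J \otimes_{k_m} V) \cong \Ext^{j-n+1}_{\Lambda_m}(T_m, \Phi(Z)). \]
So it is enough to show that the $\Lambda_m$-module $\Phi(Z)$ is separated.

Let $0 \ne z \in \Phi(Z)$. A cochain representing $z$ has at most $\lambda_l$ entries. Hence $z$ comes from $\Phi(W)$ for a $k_l$-subspace $W \subseteq Z$ with $|W| \le \lambda_l < \lambda_m$. As $Z$ is separated and $\lambda_m$ is regular, $W \cap (x_m-a)Z = 0$ for all but fewer than $\lambda_m$ elements $a \in k_m$. For such $a$, the map $W \to Z/(x_m-a)Z$ is a split monomorphism of $k_l$-vector spaces. Thus $z$ has non-zero image in $\Phi(Z/(x_m-a)Z)$, and so $z \notin (x_m-a)\Phi(Z)$.
\end{proof}

For transfinite extensions we need a standard polarized partition argument.

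\begin{Lem} \label{lem:partition}
Let $J \subseteq I$ be finite, and let $\theta$ be an infinite regular cardinal different from all $\lambda_i$, $i \in J$. Let $|E_i| = \lambda_i$ for $i \in J$. Then each function $c\colon \prod_{i \in J} E_i \to \theta$ is bounded on some $\prod_{i \in J} E'_i$ with $E'_i \subseteq E_i$ and $|E'_i| = \lambda_i$.
\end{Lem}

\begin{proof}
Taking the supremum over the coordinates with $\lambda_i<\theta$, we may assume that $\lambda_i>\theta$ for all $i \in J$. In particular $0 \notin J$. We then make $c$ constant, by induction on $|J|$; the empty case is trivial. Let $m = \max J$. Each $a \in E_m$ determines a function $c(-,a)$ of the remaining coordinates. The number of possible functions is $\theta$ if $J = \{m\}$, and at most $2^{\lambda_{m-1}}$ otherwise. In both cases it is less than $\lambda_m$. So $c(-,a)$ is one and the same function for $\lambda_m$ many $a$, and we apply the inductive hypothesis to that function.
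\end{proof}

Recall that $B$ is \emph{filtered} by a class $\C$ if there is a continuous chain $(B_\xi \mid \xi \le \sigma)$ of submodules with $B_0 = 0$, $B_\sigma = B$ and all $B_{\xi+1}/B_\xi$ isomorphic to modules in $\C$. We also call $B$ a \emph{transfinite extension} of modules from $\C$.
\providecommand{\C}{\mathcal{C}}

\begin{Prop} \label{prop:filtered}
A module filtered by deep modules is deep.
\end{Prop}

\begin{proof}
We prove that $\Ext^j_R(T,B) = 0$ for all $B$ filtered by deep modules, all test modules $T = \bigotimes_{i \in J} \wt T_i$ of width $n$, and all $j<n$. The proof is by induction on the number $g$ of fractional factors of $T$ and, for fixed $g$, on the length $\sigma$ of the filtration. The cases of zero and successor length are clear, so let $\sigma$ be a limit ordinal. If $g=0$, then $T$ has a resolution by finitely generated free modules, and $\Ext^j_R(T,-)$ commutes with direct limits. So let $g>0$.

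Suppose that we replace one fractional factor $G_i(E_i)$ by $G_i(E')$, where $E' \subseteq E_i$ is arbitrary. We get a submodule $T' \subseteq T$, and $T/T'$ is a direct sum of test modules of width $n$ with $g-1$ fractional factors. By induction on $g$,
\begin{equation} \label{eq:restriction}
\Ext^j_R(T,M) \la \Ext^j_R(T',M) \quad \text{is injective for } j<n
\end{equation}
whenever $M$ is filtered by deep modules. For $E' = \varnothing$, the module $T'$ is a test module of width $n-1$ with $g-1$ fractional factors. This proves the required vanishing for $j<n-1$.

Let $\zeta \in \Ext^{n-1}_R(T,B)$, and let $\theta$ be the cofinality of $\sigma$. Let $J_0 \subseteq J$ index the fractional factors. Choose $m \in J_0$ so that $\lambda_i \ne \theta$ for all $i \in J_0 \setminus \{m\}$. This is possible because the $\lambda_i$ are distinct. Denote by $\hat T \subseteq T$ the submodule obtained by replacing $E_m$ by $\varnothing$. The restriction of $\zeta$ to $\hat T$ is represented by a cochain in the top degree of $C(\hat T,B)$, that is, by a function
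\[ z\colon \prod_{i \in J_0 \setminus \{m\}} E_i \la B. \]
Shrinking the sets $E_i$ corresponds to restricting this function. By Lemma~\ref{lem:partition}, we can shrink them to large subsets so that $z$ takes values in some $B_\xi$ with $\xi<\sigma$. By~\eqref{eq:restriction} it suffices to show that $\zeta$ vanishes after this shrinking. So we may assume that $z$ has values in $B_\xi$ from the start.

The image of $\zeta$ in $\Ext^{n-1}_R(\hat T,B/B_\xi)$ is then zero. By~\eqref{eq:restriction} for $M = B/B_\xi$, so is its image in $\Ext^{n-1}_R(T,B/B_\xi)$. Therefore $\zeta$ comes from $\Ext^{n-1}_R(T,B_\xi)$, which vanishes by induction on $\sigma$.
\end{proof}

\begin{Cor} \label{cor:A_deep}
Let $A = \bigotimes_{i \in I} \wt{P_i(\mu_i)}$ for some cardinals $\mu_i \ge \lambda_i$, with chosen elements $*$. Then $A$ is non-zero, flat and deep, and so are, apart from possibly being zero, all its syzygies in a free resolution. If $\kappa \ge |R|$, each subset of $A$ of cardinality at most $\kappa$ lies in a deep submodule of cardinality at most $\kappa$.
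\end{Cor}

\begin{proof}
The $P_i(\mu_i)$ are non-zero, separated and hence flat. So $A$ is non-zero by~\eqref{eq:tensor}, flat, and deep by Proposition~\ref{prop:tensor}. Free modules are deep by Propositions~\ref{prop:tensor} and~\ref{prop:filtered}, hence so are the syzygies. A subset as in the statement lies in $\bigotimes_i \wt X_i$ for some submodules $X_i \subseteq P_i(\mu_i)$ of cardinality at most $\kappa$ which contain $*$. This is a submodule of $A$ by~\eqref{eq:tensor}, and it is deep.
\end{proof}

% ==============================================================================
\section{Cotorsion pairs generated by a proper class}
\label{sec:pairs}

In this section we first give a criterion which is valid for any infinite ring $R$, and then apply it to $k[x,y]$. For a class $\ES$ of modules, $\ES^\perp$ is the class of all $B$ with $\Ext^1_R(S,B) = 0$ for all $S \in \ES$, and ${}^\perp\ES$ is defined dually. A \emph{cotorsion pair} is a pair $(\A,\B)$ with $\A^\perp = \B$ and ${}^\perp\B = \A$. It is \emph{generated} by $\ES$ if $\B = \ES^\perp$, and \emph{cogenerated} by $\ES$ if $\A = {}^\perp\ES$. It is \emph{hereditary} if $\Ext^j_R(\A,\B) = 0$ for all $j \ge 1$.

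The pair is \emph{complete} if every module $M$ embeds in some $B \in \B$ with $B/M \in \A$. By Salce's lemma, this is equivalent to the dual condition that $M$ is a quotient of a module in $\A$ with kernel in $\B$. The class $\A$ is \emph{deconstructible} if it consists of the modules filtered by some set. It is \emph{Kaplansky} if there is $\kappa$ such that each element of any $A \in \A$ lies in a submodule $N \in \A$ with $|N| \le \kappa$ and $A/N \in \A$.

We use the following standard facts; see~\cite{ET} and~\cite[Chapter~6]{GT}. Here $\kappa \ge |R|$, and $\ES$ is a set of modules of cardinality at most $\kappa$.
\begin{enumerate}
\item[(F1)] Every class of the form ${}^\perp\B$ is closed under transfinite extensions (Eklof's lemma).
\item[(F2)] Each module $M$ with $|M| \le \kappa$ embeds in some $B \in \ES^\perp$ such that $B/M$ is filtered by $\ES$ and $|B| \le 2^\kappa$.
\item[(F3)] The class $\ES^\perp$ is closed under $\kappa^+$-directed unions.
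\end{enumerate}
The bound in (F2) holds because $B$ is built in $\kappa^+$ steps, each of which adds at most $2^\kappa$ modules from $\ES$.

The last part of the next proof is modelled on~\cite[Theorem~2.5]{BS}. We write down a $\kappa^+$-directed union of good modules and use a large module to see that it is not good.

\begin{Prop} \label{prop:criterion}
Let $\ES$ be a set of $R$-modules and $\Q \subseteq \ES^\perp$ a class closed under transfinite extensions. Suppose that to each cardinal $\mu \ge |R|$ we have assigned a set $\X_\mu \subseteq \Q$ and a non-zero module $A_\mu \in \X_\mu$ such that:
\begin{enumerate}
\item[(a)] if $B \in \ES^\perp$ and $|B| \le \mu$, then $B \in \X_\mu^\perp$;
\item[(b)] if $B \in \Q$ and $|B| \le \mu$, then $\Hom_R(A_\mu,B) = 0$;
\item[(c)] if $\kappa \ge |R|$, each subset of $A_\mu$ of cardinality at most $\kappa$ lies in a submodule of cardinality at most $\kappa$ which belongs to $\Q$.
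\end{enumerate}
Then there are cardinals $\mu_\delta$, one for each ordinal $\delta$, such that the cotorsion pair $(\A,\B)$ generated by $\ES \cup \bigcup_\delta \X_{\mu_\delta}$ has the following properties.
\begin{enumerate}
\item It is complete.
\item It is neither generated nor cogenerated by a set.
\item The class $\A$ is neither deconstructible nor Kaplansky.
\item There is no regular $\lambda$ such that $\B$ is closed under $\lambda$-directed unions.
\end{enumerate}
\end{Prop}

\begin{proof}
Suppose that $\mu_\gamma$ is defined for $\gamma<\delta$, and put $\Y_\delta = \bigcup_{\gamma<\delta} \X_{\mu_\gamma}$. Let $\kappa_\delta$ be the supremum of $|R|$, of these $\mu_\gamma$, and of the cardinalities of the modules in $\ES \cup \Y_\delta$. Put
\[ \nu_\delta = 2^{\kappa_\delta}, \qquad \chi_\delta = 2^{\nu_\delta + |A_{\nu_\delta}|}, \qquad \mu_\delta = 2^{\chi_\delta}. \]
The sequences $(\kappa_\delta)$ and $(\mu_\delta)$ are strictly increasing. Applying (a) to $\mu_\gamma$ for all $\gamma \ge \delta$, we get:
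\begin{equation} \label{eq:small}
\text{if } B \in (\ES \cup \Y_\delta)^\perp \text{ and } |B| \le \mu_\delta, \text{ then } B \in \B.
\end{equation}

Given a module $M$, choose $\delta$ with $|M| \le \kappa_\delta$ and apply (F2) to $\ES \cup \Y_\delta$. We get $M \subseteq B$ with $B \in \B$ by~\eqref{eq:small} and $B/M \in \A$ by (F1). This proves (1).

Fix $\delta$ and write $\kappa = \kappa_\delta$. Let $\mu \ge \nu_\delta$ and $A = A_\mu$. Let $\I$ be the set of submodules of $A$ which belong to $\Q$ and have cardinality at most $\kappa$. By (c), it is $\kappa^+$-directed with union $A$. For $X \in \I$, use (F2) to embed $X$ in a module $B_X \in \Y_\delta^\perp$ such that $|B_X| \le \nu_\delta$ and $B_X/X$ is filtered by $\Y_\delta$. Then $B_X \in \Q \subseteq \ES^\perp$. Hence, by~\eqref{eq:small} and (b),
\[ B_X \in \B \qquad \text{and} \qquad \Hom_R(A,B_X) = 0. \]

Let $\Pi = \prod_{X \in \I} B_X$. For $X \in \I$, let $M_X \subseteq \Pi$ consist of the families whose components at all $X' \supseteq X$ vanish. Each $M_X$ is a product of modules from $\B$, so it lies in $\B$. The union $M = \bigcup_X M_X$ is $\kappa^+$-directed. Sending $a \in A$ to the family with component $a$ at each $X \ni a$, and $0$ elsewhere, defines an injective homomorphism $A \to \Pi/M$. It does not lift to $\Pi$, because $\Hom_R(A,\Pi) = 0$. Therefore
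\[ \Ext^1_R(A,M) \ne 0. \]

Take first $\mu = \mu_\delta$. Then $A \in \A$, so $M \notin \B$. Since $\delta$ is arbitrary, (4) follows. By (F3) the pair is not generated by a set, and so by (F1) the class $\A$ is not deconstructible. Moreover, a non-zero submodule $N \subseteq A$ with $|N| \le \kappa$ lies in some $X \in \I$. The inclusion $N \to B_X$ does not extend to $A$, so $A/N \notin \A$. Thus $\A$ is not Kaplansky.

Take next $\mu = \nu_\delta$. Then $|\I| \le \chi_\delta$, so $|M| \le \mu_\delta$. We have $M \in (\ES \cup \Y_\delta)^\perp$ by (F3), and hence $M \in \B$ by~\eqref{eq:small}. So $A_{\nu_\delta} \notin \A$. On the other hand, by (a), $\Ext^1_R(A_{\nu_\delta},B) = 0$ for all $B \in \B$ with $|B| \le \nu_\delta$. Since $\delta$ is arbitrary, the pair is not cogenerated by a set.
\end{proof}

In our applications the assignment $\mu \mapsto (\X_\mu,A_\mu)$ is definable from set parameters, so no global choice is involved.

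To verify (a) we must keep track of cardinalities. Say that an object of $\Der{R}$ has \emph{size at most $\kappa$} if it is isomorphic to a complex whose terms have cardinality at most $\kappa$. Let $R$ be commutative, $Y$ have size at most $\kappa \geq |R|$, and $X$ be a module with $|X| \le \chi$, where $\chi \ge |R|$. A free resolution of $X$ shows that $\RHom_R(X,Y)$ has size at most $\kappa^\chi$.

We can now solve the problem from the introduction.

\begin{Thm} \label{thm:plane}
Let $k$ be an uncountable field and $R = k[x,y]$. Then there is a cotorsion pair $(\A,\B)$ in $\Mod R$ with properties \textup{(1)--(4)} of Proposition~\ref{prop:criterion}, and $\A$ consists of flat modules. In particular, this pair is complete and is not generated by a set.
\end{Thm}

\begin{proof}
We use the notation of Section~\ref{sec:deep} with $I = \{0,1\}$. Let $\Q$ be the class of deep modules, and let $\ES$ be the set of all $\wt{G_0(E)} \otimes \wt{G_1(E')}$ with $E \subseteq k_0$ and $E' \subseteq k_1$ large. These are test modules of width two, so $\Q \subseteq \ES^\perp$. By Proposition~\ref{prop:filtered}, $\Q$ is closed under transfinite extensions. For $\mu \ge |R|$ put
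\[ P_1 = P_1(2^\mu), \qquad P_0 = P_0\big(2^{2^{2^\mu}}\big), \qquad A_\mu = \wt P_0 \otimes \wt P_1, \qquad \X_\mu = \{A_\mu\}. \]
By Corollary~\ref{cor:A_deep}, $0 \neq A_\mu \in \Q$ and (c) holds. If $B$ is deep and $|B| \le \mu$, then $\Hom_{\Lambda_1}(P_1,B) = 0$ by Lemma~\ref{lem:P_maps}. This gives (b).

For (a), let $B \in \ES^\perp$ with $|B| \le \mu$. For a flat $R$-module $F$ and a $\Lambda_i$-module $X$ we have
\[ \Ext^1_R(F \otimes \wt X,B) \cong \Hom_{\Der{\Lambda_i}}\big(X,\RHom_R(F,B)[1]\big). \]
Take $F = \wt{G_0(E)}$ with $E$ large, and $i=1$. The complex on the right has size at most $2^\mu$, so Proposition~\ref{prop:replace}(1) gives $\Ext^1_R(\wt{G_0(E)} \otimes \wt P_1,B) = 0$. Now take $F = \wt P_1$ and $i=0$. Since $|\wt P_1| \le 2^{2^\mu}$, the complex has size at most $2^{2^{2^\mu}}$. The same proposition gives $\Ext^1_R(A_\mu,B) = 0$.

So Proposition~\ref{prop:criterion} applies. The generating modules are flat, and hence $\B$ contains every character module $N^+ = \Hom_\Z(N,\mathbb{Q}/\Z)$. As $\Ext^1_R(A,N^+) \cong \Tor_1^R(A,N)^+$, every $A \in \A$ is flat.
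\end{proof}

% ==============================================================================
\section{Walker's recursion and a hereditary example}
\label{sec:walker}

To get a hereditary pair we must control all higher $\Ext$-groups, and for this we use infinitely many variables. Throughout the section $I = \omega$ and $|k| \ge \beth_\omega$.

In the proof of Theorem~\ref{thm:plane} we exchanged small factors for large ones, one at a time. Each large factor had to exceed the size of all the other factors present at that moment. This is impossible for an infinite tensor product. We get around it by a transfinite height argument.

A \emph{pointed module} is a flat module $X$ with an embedding $R \to X$ whose cokernel is flat. The modules $\wt G_i$ and $\wt{P_i(\mu)}$ are pointed, by the remark before Proposition~\ref{prop:replace}. A finite or countable tensor product of pointed modules is pointed, and its quotient by the tensor product of a finite subfamily is flat. We say that a morphism $y\colon R \to Y$ in $\Der{R}$ \emph{extends to $X$} if it factors through $R \to X$.

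Fix an infinite set $J = \{i_0<i_1<\cdots\} \subseteq \omega$ and write
\[ H_j = \wt G_{i_j}, \qquad U_{<j} = H_0 \otimes \cdots \otimes H_{j-1}, \qquad U_J = \bigotimes_{j<\omega} H_j. \]

\begin{Lem} \label{lem:U_deep}
If $B$ is deep and $F$ is flat, then $\RHom_R(U_J \otimes F,B) = 0$.
\end{Lem}

\begin{proof}
For each $j$ we have $U_J \otimes F \cong U_{<j} \otimes F'$ with $F'$ flat, and $U_{<j}$ is a direct sum of test modules of width $j$. So $\RHom_R(U_{<j},B)$ has no cohomology in degrees below $j$. The same then holds for $\RHom_R(F',\RHom_R(U_{<j},B))$.
\end{proof}

\begin{Constr}[Modules $W^j_\beta$] \label{constr:W}
We define pointed modules $W^j_\beta$, for all $j<\omega$ at once, by recursion on the ordinal $\beta$. Let $W^j_\beta$ be the sum of the pointed modules
\[ H_j \otimes W^{j+1}_\gamma, \qquad \gamma<\beta, \]
amalgamated over $R$. In particular, $W^j_0 = R$.
\end{Constr}

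If one puts $p\colon \Z \to \Z$ in place of $R \to H_j$, this is the recursion which defines Walker's modules~\cite[Construction~1.7]{BS}, without the relation that kills $p$ times the first generator. We have $|W^j_\beta| \le |R|+|\beta|$, and $W^j_\gamma$ is a pointed submodule of $W^j_\beta$ for $\gamma \le \beta$. The exact sequence
\[ 0 \la R^{(\beta)} \la R \oplus \bigoplus_{\gamma<\beta} H_j \otimes W^{j+1}_\gamma \la W^j_\beta \la 0 \]
shows that $y\colon R \to Y$ extends to $W^j_\beta$ if and only if it extends to each $H_j \otimes W^{j+1}_\gamma$ with $\gamma<\beta$.

The next lemma is the analogue of the fact that an element of a small group which has very large height lies in the divisible part.

\begin{Lem} \label{lem:height}
Let $Y$ have size at most $\kappa \ge |R|$, and put $\sigma = (2^\kappa)^+$. If $y\colon R \to Y$ extends to $W^0_\sigma$, then it extends to $U_J$.
\end{Lem}

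\begin{proof}
Let $Z^j_\beta$ be the group of morphisms $U_{<j} \to Y$ which factor through $U_{<j} \to U_{<j} \otimes W^j_\beta$. These groups decrease with $\beta$ and have cardinality at most $2^\kappa$. So there is $\beta<\sigma$ such that $Z^j_\beta = Z^j_{\beta+1}$ for all $j$.

Since $W^j_{\beta+1}$ contains $H_j \otimes W^{j+1}_\beta$, each element of $Z^j_{\beta+1}$ is the restriction of an element of $Z^{j+1}_\beta$. Starting with $y \in Z^0_\beta$, we obtain a compatible sequence of morphisms $U_{<j} \to Y$. By the telescope presentation of $U_J = \varinjlim U_{<j}$, it comes from a morphism $U_J \to Y$.
\end{proof}

\begin{Prop} \label{prop:block}
For each $\kappa \ge |R|$ there is a module $C_J(\kappa) = \bigotimes_{j<\omega} \wt{P_{i_j}(\mu_j)}$, with explicitly given cardinals $\mu_j$, which has the following property. If $Y$ has size at most $\kappa$ and $y\colon R \to Y$ extends to $C_J(\kappa)$, then $y$ extends to $U_J$.
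\end{Prop}

\begin{proof}
Put $\sigma = (2^\kappa)^+$ and
\[ \kappa_0 = \sigma, \qquad \mu_j = 2^{\kappa_j}, \qquad \kappa_{j+1} = 2^{2^{\mu_j}}. \]
Write $C_j = \wt{P_{i_j}(\mu_j)}$ and $C_{\ge j} = \bigotimes_{l \ge j} C_l$. By Lemma~\ref{lem:height}, it suffices to prove the following claim for all $\beta \le \sigma$.

\smallskip
\emph{For every $j$ and every $Y$ of size at most $\kappa_j$, a morphism $y\colon R \to Y$ which extends to $C_{\ge j}$ also extends to $W^j_\beta$.}
\smallskip

We use induction on $\beta$. Let $\gamma<\beta$ and put $W = W^{j+1}_\gamma$. We must show that $y$ extends to $H_j \otimes W$.

An extension of $y$ to $C_j \otimes C_{\ge j+1}$ is the same as a morphism $C_{\ge j+1} \to \RHom_R(C_j,Y)$. The target has size at most $\kappa_{j+1}$, since $|C_j| \le 2^{\mu_j}$. By the inductive hypothesis, the restriction of this morphism to $R$ extends to $W$. Hence $y$ extends to $C_j \otimes W$.

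View such an extension as a morphism $C_j \to \RHom_R(W,Y)$. As $|W| \le \sigma$, the target has size at most $\kappa_j^\sigma \le \mu_j$. By Proposition~\ref{prop:replace}(2) for the ring $\Lambda_{i_j}$, the restriction of this morphism to $R$ extends to $H_j$. Thus $y$ extends to $H_j \otimes W$.
\end{proof}

\begin{Thm} \label{thm:hereditary}
Let $k$ be a field with $|k| \ge \beth_\omega$ and $R = k[x_0,x_1,x_2,\dots]$. Then there is a \emph{hereditary} cotorsion pair $(\A,\B)$ in $\Mod R$ with properties \textup{(1)--(4)} of Proposition~\ref{prop:criterion}, and $\A$ consists of flat modules.
\end{Thm}

\begin{proof}
Partition $\omega$ into infinite sets $J_0,J_1,\dots$ and write $U_n = U_{J_n}$. For a module $M$, let $\Omega M$ be the kernel of the canonical map $R^{(M)} \to M$. Let $\ES$ consist of all $\Omega^j(U_n \otimes F)$, where $j,n \ge 0$ and $F$ runs over representatives of the flat modules of cardinality at most $|R|$. Let $\Q$ be the class of deep modules. Then $\Q \subseteq \ES^\perp$ by Lemma~\ref{lem:U_deep}.

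Every flat module is filtered by flat modules of cardinality at most $|R|$, by~\cite{BEE}. Applying (F1) to the cosyzygies of $B$, we find that
\begin{equation} \label{eq:U_flat}
\Ext^m_R(U_n \otimes F,B) = 0 \quad \text{for } B \in \ES^\perp,\ F \text{ flat and } m \ge 1.
\end{equation}

Given $\mu \ge |R|$, define recursively
\[ A_{<0} = R, \qquad A_{<n+1} = A_{<n} \otimes C_{J_n}\big(2^{\mu + |A_{<n}|}\big). \]
Put $A = A_\mu = \varinjlim A_{<n}$ and $\X_\mu = \{\Omega^j A \mid j \ge 0\}$. By Corollary~\ref{cor:A_deep}, $A \neq 0$, $\X_\mu \subseteq \Q$, and (c) of Proposition~\ref{prop:criterion} holds. Condition (b) holds because $A$ has a tensor factor $\wt{P_i(\mu')}$ with $\mu' \ge \mu$, so that Lemma~\ref{lem:P_maps} applies.

It remains to check (a). Let $B \in \ES^\perp$ with $|B| \le \mu$. We must show that $\Ext^m_R(A,B) = 0$ for all $m \ge 1$. For $m \ge 0$, consider the restriction maps
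\[ r^m_n\colon \Ext^m_R(A_{<n+1},B) \la \Ext^m_R(A_{<n},B). \]
The complex $Y = \RHom_R(A_{<n},B)[m]$ has size at most $2^{\mu+|A_{<n}|}$. By Proposition~\ref{prop:block}, the image of $r^m_n$ is contained in the image of
\[ \Ext^m_R(A_{<n} \otimes U_n,B) \la \Ext^m_R(A_{<n},B). \]
For $m \ge 1$, this and~\eqref{eq:U_flat} give $r^m_n = 0$.

For $m=0$, a map $f$ in the image of $r^0_n$ extends to $A_{<n} \otimes U_n$. The cokernel of the embedding $A_{<n} \otimes U_n \to A \otimes U_n$ is $(A/A_{<n}) \otimes U_n$, and $A/A_{<n}$ is flat. By~\eqref{eq:U_flat}, $f$ extends to $A \otimes U_n$, and hence to $A$. So the inverse system $\Hom_R(A_{<n},B)$ satisfies the Mittag-Leffler condition. For $m \ge 1$, both outer terms of the Milnor sequence
\[ 0 \to {\varprojlim}^1 \Ext^{m-1}_R(A_{<n},B) \to \Ext^m_R(A,B) \to \varprojlim \Ext^m_R(A_{<n},B) \to 0 \]
therefore vanish. This proves (a).

The pair given by Proposition~\ref{prop:criterion} is generated by a class of flat modules which is closed under $\Omega$. So it is hereditary, and its left class consists of flat modules as in Theorem~\ref{thm:plane}.
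\end{proof}

% ==============================================================================
\section{Further examples and consequences for model categories}
\label{sec:conseq}

We finish with two applications. The first shows that Theorem~\ref{thm:plane} is not special to the affine plane.

\begin{Cor} \label{cor:rings}
Let $k$ be an uncountable field.
\begin{enumerate}
\item[(i)] Let $R'$ be a non-zero $k[x,y]$-algebra, not necessarily commutative, which is free as a $k[x,y]$-module. Then $\Mod R'$ has a cotorsion pair with properties \textup{(1)--(4)} of Proposition~\ref{prop:criterion}. This applies to the coordinate ring of any irreducible smooth affine $k$-variety of dimension at least two.
\item[(ii)] Let $\Gamma$ be the Kronecker algebra over $k$. Over the finite dimensional algebra $\Gamma \otimes_k \Gamma$ there is a cotorsion pair which is not generated by a set.
\end{enumerate}
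\end{Cor}

\begin{proof}
(i) Let $R = k[x,y]$. Apply $-\otimes_R R'$ to the modules in $\ES$ and to the $A_\mu$ from the proof of Theorem~\ref{thm:plane}. Let $\Q$ consist of the $R'$-modules which are deep over $R$. If $X$ is deep, then $X \otimes_R R'$ is a direct sum of copies of $X$ as an $R$-module, so it lies in $\Q$. Also $\Ext^j_{R'}(X \otimes_R R',B) \cong \Ext^j_R(X,B)$. Hence the hypotheses of Proposition~\ref{prop:criterion} carry over. A smooth affine domain is projective over a Noether normalization, and so free over it by the Quillen--Suslin theorem.

(ii) Modules over $\Gamma \otimes_k \Gamma$ are representations of a commutative square with doubled arrows. Consider those for which the first arrow on each of the four sides is invertible. They form a full subcategory which is equivalent to $\Mod k[x,y]$ and is closed under extensions and direct limits. So $\Ext^1$ between $k[x,y]$-modules is the same in both categories. Take the cotorsion pair generated by the image of the class $\A$ from Theorem~\ref{thm:plane}. Its right class meets the subcategory exactly in $\B$, so it is not closed under $\lambda$-directed unions for any $\lambda$. Now apply (F3).
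\end{proof}

Model structures which are not cofibrantly generated are known from relative homological algebra~\cite{CH}. Theorem~\ref{thm:hereditary} gives one which is abelian in the sense of~\cite{Hov}, for the ordinary exact structure, and which presents the ordinary derived category. As in Quillen's original definition, we do not require factorizations to be functorial.

\begin{Cor} \label{cor:model}
Let $R$ be as in Theorem~\ref{thm:hereditary}. The category of complexes of $R$-modules has an abelian model structure whose weak equivalences are the quasi-isomorphisms and which is not cofibrantly generated.
\end{Cor}

\begin{proof}
By~\cite{Gil,Hov,YL}, a complete hereditary cotorsion pair $(\A,\B)$ in $\Mod R$ induces an abelian model structure with these weak equivalences. Its fibrant objects are the dg-$\B$ complexes. In particular, a module placed in degree zero is fibrant if and only if it belongs to $\B$.

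Take the pair from Theorem~\ref{thm:hereditary}. If there were a generating set of trivial cofibrations, their domains would all be $\lambda$-presentable for some regular $\lambda$. The fibrant objects, and hence $\B$, would then be closed under $\lambda$-directed unions. This contradicts property (4).
\end{proof}

\begin{Rem}
Our construction needs two different cofinalities inside the ground field, so it says nothing about countable rings such as $\mathbb{Q}[x,y]$. We also do not know whether a hereditary example exists in ZFC over a noetherian ring, or whether the approximations in our examples can be chosen functorially.
\end{Rem}

% ==============================================================================
\begin{thebibliography}{99}

\bibitem{BSa}
S.~Bazzoni and J.~\v{S}aroch.
\newblock Enochs conjecture for cotorsion pairs and more.
\newblock arXiv:2303.08471.

\bibitem{BS2}
S.~Bazzoni and J.~\v{S}\v{t}ov\'\i\v{c}ek.
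\newblock Flat Mittag-Leffler modules over countable rings.
\newblock {\em Proc. Amer. Math. Soc.}, 140:1527--1533, 2012.

\bibitem{BS}
S.~Bazzoni and J.~\v{S}\v{t}ov\'\i\v{c}ek.
\newblock On the abelianization of derived categories and a negative solution to Rosick\'y's problem.
\newblock {\em Compos. Math.}, 149:125--147, 2013.
\newblock Numbering as in the arXiv version of 2011.

\bibitem{BEE}
L.~Bican, R.~El~Bashir, and E.~Enochs.
\newblock All modules have flat covers.
\newblock {\em Bull. London Math. Soc.}, 33:385--390, 2001.

\bibitem{CH}
J.~D. Christensen and M.~Hovey.
\newblock Quillen model structures for relative homological algebra.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 133:261--293, 2002.

\bibitem{Cox}
S.~Cox.
\newblock Salce's problem on cotorsion pairs.
\newblock {\em Bull. Lond. Math. Soc.}, 54, 2022.

\bibitem{Cox2}
S.~Cox.
\newblock Kaplansky classes and stability.
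\newblock arXiv:2608.00905, 2026.

\bibitem{ES}
P.~C. Eklof and S.~Shelah.
\newblock On the existence of precovers.
\newblock {\em Illinois J. Math.}, 47:173--188, 2003.

\bibitem{EST}
P.~C. Eklof, S.~Shelah, and J.~Trlifaj.
\newblock On the cogeneration of cotorsion pairs.
\newblock {\em J. Algebra}, 277:572--578, 2004.

\bibitem{ET}
P.~C. Eklof and J.~Trlifaj.
\newblock How to make Ext vanish.
\newblock {\em Bull. London Math. Soc.}, 33:41--51, 2001.

\bibitem{Gil}
J.~Gillespie.
\newblock The flat model structure on $\mathrm{Ch}(R)$.
\newblock {\em Trans. Amer. Math. Soc.}, 356:3369--3390, 2004.

\bibitem{GS}
R.~G\"obel and S.~Shelah.
\newblock Semi-rigid classes of cotorsion-free abelian groups.
\newblock {\em J. Algebra}, 93:136--150, 1985.

\bibitem{GT}
R.~G\"obel and J.~Trlifaj.
\newblock {\em Approximations and endomorphism algebras of modules}.
\newblock De Gruyter, Berlin, second edition, 2012.

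\bibitem{HT}
D.~Herbera and J.~Trlifaj.
\newblock Almost free modules and Mittag-Leffler conditions.
\newblock {\em Adv. Math.}, 229:3436--3467, 2012.

\bibitem{Hov}
M.~Hovey.
\newblock Cotorsion pairs, model category structures, and representation theory.
\newblock {\em Math. Z.}, 241:553--592, 2002.

\bibitem{Nee}
A.~Neeman.
\newblock Oddball Bousfield classes.
\newblock {\em Topology}, 39:931--935, 2000.

\bibitem{Pal}
R.~S. Palais.
\newblock Some analogues of Hartogs' theorem in an algebraic setting.
\newblock {\em Amer. J. Math.}, 100:387--405, 1978.

\bibitem{Sal}
L.~Salce.
\newblock Cotorsion theories for abelian groups.
\newblock In {\em Symposia Mathematica, Vol. XXIII}, pages 11--32. Academic Press, London, 1979.

\bibitem{Sh}
S.~Shelah.
\newblock $\aleph_n$-free abelian group with no non-zero homomorphisms to $\Z$.
\newblock {\em Cubo}, 9:59--79, 2007.

\bibitem{W}
E.~A. Walker.
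\newblock The groups $P_\beta$.
\newblock In {\em Symposia Mathematica, Vol. XIII}, pages 245--255. Academic Press, London, 1974.

\bibitem{YL}
G.~Yang and Z.~Liu.
\newblock Cotorsion pairs and model structures on $\mathrm{Ch}(R)$.
\newblock {\em Proc. Edinb. Math. Soc.}, 54:783--797, 2011.

\end{thebibliography}

\end{document}
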